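# A linear splitting proof of global existence for compressible nematic flow with large energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Jiang and Wang constructed global weak solutions of the compressible simplified Ericksen–Leslie system when the initial director lies in a small cap of the unit ball. We give a short proof by alternating two steps: solve the ordinary compressible Navier–Stokes equations with a prescribed force, then solve one linear Neumann problem for the director. One discrete energy estimate and one limit give the whole theorem. No fixed point argument or strong solution theory for the director is needed. The proof also gives an absolute smallness constant, allows $H^1$ directors, and preserves unit length in three dimensions.

## 1. The result

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded $C^{2,\alpha}$ domain, and let $Q=\Omega\times(0,T)$. Let $A,\mu,\nu,\theta>0$, $\lambda+\mu\ge0$ and $\gamma>N/2$. Consider

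$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+A\nabla\rho^\gamma=\mu\Delta v+(\mu+\lambda)\nabla\operatorname{div}v+g,\tag{1}$$

$$\partial_td+v\cdot\nabla d=\theta(\Delta d+|\nabla d|^2d),\tag{2}$$

with $v=0$ and $\partial_{\mathbf n}d=0$ on $\partial\Omega$. The force is

$$g=-\nu\operatorname{div}\sigma(d)=-\nu(\nabla d)^\top\Delta d,\qquad \sigma(d)=(\nabla d)^\top\nabla d-\tfrac12|\nabla d|^2\,\mathbb I.\tag{3}$$

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. We abbreviate $L^p(0,T;X)$ to $L^pX$. The spaces $CX$ and $C_wX$ consist of the continuous and weakly continuous maps on the closed time interval. Put

$$E(\rho,m)=\int_\Omega\Big(\frac{|m|^2}{2\rho}+\frac{A\rho^\gamma}{\gamma-1}\Big),\qquad D(v)=\mu\|\nabla v\|^2+(\mu+\lambda)\|\operatorname{div}v\|^2,$$

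$$\mathcal E=E(\rho,\rho v)+\frac\nu2\|\nabla d\|^2,\qquad \mathcal F=D(v)+\nu\theta\big\|\Delta d+|\nabla d|^2d\big\|^2.$$

At $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise. Thus $E$ is convex and weakly lower semicontinuous.

Fix $0<\epsilon_0\le2^{-10}$, let $e$ be the last coordinate vector, and set

$$K=\{y\in\mathbb R^N:\ |y|\le1,\ y_N\ge1-\epsilon_0\}.$$

This set is closed and convex, and $|y-e|^2\le2\epsilon_0$ on it.

**Theorem 1.** Let $\rho_0\ge0$ and $E(\rho_0,m_0)<\infty$, and let $d_0\in H^1(\Omega)$ take values in $K$. Put $\mathcal E_0=E(\rho_0,m_0)+\frac\nu2\|\nabla d_0\|^2$. For every $T>0$ there is $(\rho,v,d)$ with $(\rho,\rho v,d)(0)=(\rho_0,m_0,d_0)$ and the following properties.

**(i)** For all $1\le p<\gamma$ and $0<\eta<2\gamma/N-1$,
$$0\le\rho\in C_wL^\gamma\cap CL^p\cap L^{\gamma+\eta}(Q),\qquad v\in L^2H_0^1,\qquad \rho v\in C_wL^{2\gamma/(\gamma+1)},$$
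$$d\in L^2H^2\cap CH^1,\qquad \partial_td\in L^{4/3}L^2,\qquad \partial_{\mathbf n}d=0.$$
Moreover $d$ takes values in $K$, so $|d|\le1$ and $|d-e|\le\sqrt{2\epsilon_0}$.

**(ii)** System (1), with force (3), holds in $\mathcal D'(Q)$, and (2) holds a.e.

**(iii)** With $\rho,v$ extended by zero,
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)v)+(\rho b'(\rho)-b(\rho))\operatorname{div}v=0\quad\text{in }\mathcal D'(\mathbb R^N\times(0,T)).\tag{4}$$
This holds for every $b\in C[0,\infty)\cap C^1(0,\infty)$ with $|b'(s)|\le cs^{-\lambda_0}$ for $s\le1$ and $|b'(s)|\le cs^{\lambda_1}$ for $s\ge1$, where $\lambda_0<1$ and $0<1+\lambda_1<\frac{(N+2)\gamma-N}{2N}$.

**(iv)** With constants that may depend on the physical parameters,
$$\sup_t\big(\mathcal E(t)+\|d(t)-e\|\big)+\|(\nabla v,\nabla^2d)\|_{L^2(Q)}+\|\nabla d\|_{L^4(Q)}\le C(\mathcal E_0,T,\Omega).$$
If $\Omega$ is convex, for example a ball, the bound is $C(\mathcal E_0,T,\|d_0-e\|)$, independent of $\Omega$.

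**(v)** If $|d_0|=1$, then $|d|=1$, and
$$\mathcal E'+\mathcal F\le0\ \text{ in }\mathcal D'(0,T),\qquad \mathcal E(t)+\int_0^t\mathcal F\le\mathcal E_0\ \text{ for a.e. }t.$$

### Previous results

Jiang, Jiang and Wang [1, Theorem 1.1] proved this for $d_0\in H^2$, with $\epsilon_0$ depending on $\Omega$, with the uniformity in (iv) for balls of radius at least 1, and with (v) for $N=2$ only. The weights $\nu,\theta$ are misprinted in their definitions of $\mathcal E$ and $\mathcal F$. Ours are those of the energy identity in [1, §2.1.2].

Their proof carries the director through a three-level approximation of the fluid: Galerkin, artificial viscosity and artificial pressure. It also requires:

- a local $L^\infty H^2\cap L^2H^3$ theory for the nonlinear director equation, adapted from [2];
- a contraction argument for the coupled system;
- a continuation argument based on the time-differentiated director equation.

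Lin, Lai and Wang [3] treat unit directors in a closed hemisphere, with Dirichlet data. They add a Ginzburg–Landau limit to the three levels and use the compactness theorem of Lin and Wang [4], which rests on blow-up analysis. The recent work [5] on a related problem also takes the Ginzburg–Landau route. These results do not contain Theorem 1, and I know of no simpler proof of the theorem of [1] than the original.

### What is new

The construction below removes all three items above, and the director never enters the fluid approximations. We treat $|\nabla d|^2d$ explicitly and stop its action at the unit sphere. Every director step is then linear and preserves $K$. The stopping disappears in the limit because Sobolev derivatives vanish a.e. on level sets.

Combining an invariant cap with an interpolation inequality is the idea of [1]; we prove what we need of it in Lemmas 2 and 3. Projection steps are familiar from numerical work on director fields [6, 7], and decoupling by delay and mollification is in the spirit of [8]. The only substantial outside input is the Lions–Feireisl theory for the fluid alone, on which [1] also relies.

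## 2. Tools

### The fluid with a prescribed force

A *fluid solution* is a distributional solution of (1) with $0\le\rho\in C_wL^\gamma$, $v\in L^2H^1_0$, $m=\rho v\in C_wL^{2\gamma/(\gamma+1)}$ and bounded energy $E(t)=E(\rho(t),m(t))$. We also require its zero extension to satisfy the continuity equation, and (4) for all $b\in C^1[0,\infty)$ that are eventually constant. Such a $\rho$ belongs to $CL^1$ [11, Ch. 4].

Let $T_k(s)=kT_1(s/k)$, where $T_1$ is smooth and concave, $T_1(s)=s$ for $s\le1$, and $T_1(s)=2$ for $s\ge3$. Approximating $b$ by $b(1/k+T_k)$ and using dominated convergence extends (4) to every $b\in C[0,\infty)\cap C^1(0,\infty)$ such that, for some $a\ge0$,

$$\lim_{s\to0}sb'(s)=0,\qquad |b(s)|+s|b'(s)|\le C(1+s^a),\qquad \rho^a\in L^2(Q).\tag{5}$$

**Theorem A** (Lions [9], Feireisl–Novotný–Petzeltová [10]; see also [11, 12]). For data of finite energy and a given $g\in L^\infty(Q)$, there is a fluid solution with

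$$E'+D(v)\le(g,v)\ \text{ in }\mathcal D'(0,T),\qquad E(t)+\int_0^tD(v)\le E(0)+\int_0^t(g,v).\tag{6}$$

The second inequality holds for every $t$, by lower semicontinuity. The theorem is often written with force $0$ or $\rho f$. The standard version with a bounded $g$ is recorded, for $N=3$, in [13, §2.3]. In either dimension $g$ is just a known term in the Galerkin system, its work is absorbed by $D(v)$, and it passes to the limit as in the Appendix.

**Theorem B** (Lions–Feireisl compactness). Let $(\rho_n,v_n)$ be fluid solutions with the same initial data and with $\sup_tE_n(t)+\int_0^TD(v_n)\le C$. Suppose their forces satisfy $g_n\rightharpoonup g$ in $L^{4/3}(Q)$ and are bounded in $L^1L^r$ for each $r<N/(N-1)$.

Then a subsequence converges to a fluid solution $(\rho,v)$ with force $g$ and the same data, in the following sense:

- $v_n\rightharpoonup v$ in $L^2H_0^1$;
- $(\rho_n,m_n)(t)\rightharpoonup(\rho,m)(t)$ for every $t$;
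- $E_n\to E$ in $\mathcal D'(0,T)$.

Moreover $\rho\in L^{\gamma+\eta}(Q)$ for all $0<\eta<2\gamma/N-1$.

The proof is the classical one, which [1] omits. The Appendix gives it so that the hypotheses on $g_n$ and the full range of $\eta$ can be checked.

### Two elementary lemmas

Let $\mathcal H=\{z\in H^2(\Omega):\partial_{\mathbf n}z=0\}$, and let $\mathcal H_K$ be the set of $K$-valued maps in $\mathcal H$. Note that $e\in\mathcal H_K$.

**Lemma 2.** There is $\kappa=\kappa(\Omega)\ge0$, equal to zero for convex $\Omega$, such that every difference $z$ of two elements of $\mathcal H_K$ satisfies
$$4\|\nabla z\|_4^4\le\tfrac12\|\nabla^2z\|^2\le\|\Delta z\|^2+\kappa\|\nabla z\|^2.$$

*Proof.* Integration by parts gives
$$\|\nabla z\|_4^4=-\int z\cdot\operatorname{div}(|\nabla z|^2\nabla z)\le(2+\sqrt N)\,\|z\|_\infty\|\nabla z\|_4^2\|\nabla^2z\|.$$
Since $2+\sqrt N\le4$ and $\|z\|_\infty^2\le8\epsilon_0\le2^{-7}$, the first inequality follows.

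For the second, use the classical identity [14, Theorem 3.1.1.1]
$$\|\nabla^2z\|^2=\|\Delta z\|^2-\int_{\partial\Omega}\mathrm{II}(\nabla z,\nabla z).$$
The second fundamental form $\mathrm{II}$ is nonnegative if $\Omega$ is convex. In general, the trace inequality bounds the boundary term by $\frac12\|\nabla^2z\|^2+\kappa\|\nabla z\|^2$. ∎

**Lemma 3.** Let $s>0$ and $w\in C_c^\infty(\Omega;\mathbb R^N)$. For each measurable $f:\Omega\to K$, the equation $z+w\cdot\nabla z-s\Delta z=f$ has a unique solution $z\in\mathcal H$, and $z\in\mathcal H_K$.

*Proof.* Suppose a scalar $u\in\mathcal H\subset L^\infty$ satisfies $u+w\cdot\nabla u-s\Delta u\le0$. Testing with $u_+^{p-1}$ gives
$$\int(1-p^{-1}\operatorname{div}w)\,u_+^p\le0.$$
Taking $p$ large shows $u\le0$. So the operator is injective. It is a compact perturbation of the isomorphism $1-s\Delta:\mathcal H\to L^2$, hence bijective. Finally, take $u=\xi\cdot z-c$ for each half-space $\{\xi\cdot y\le c\}$ containing $K$. ∎

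## 3. The scheme

Let $h\in(0,1]$ with $T/h\in\mathbb N$, and put $t_k=kh$, $I_k=[t_k,t_{k+1})$. Let $\omega_\ell$ be a standard even mollifier of radius $\ell=h^{1/10}$, and define
$$Ju=\omega_\ell*\big(1_{\{\operatorname{dist}(\cdot,\partial\Omega)>2\ell\}}u\big)\in C_c^\infty(\Omega).$$
For $1\le p<\infty$, both $J$ and its adjoint $J^*$ are contractions of $L^p$ that tend strongly to the identity as $\ell\to0$. Also
$$\|\nabla Ju\|_\infty\le C\ell^{-5/2}\|u\|\le Ch^{-1/4}\|u\|.\tag{7}$$

Start from $(\rho_0,m_0)$ and $d^0=(1-h\theta\Delta)^{-1}d_0\in\mathcal H_K$. Given the fluid state at time $t_k$ and $d^k\in\mathcal H_K$, perform two steps.

**Fluid step.** Continue $(\rho_h,v_h)$ to $[t_k,t_{k+1}]$ by Theorem A, with the bounded force
$$g_k=-\nu J^*\operatorname{div}\sigma(d^k).$$

**Director step.** Put
$$w_k=\frac1h\int_{I_k}Jv_h\,dt,\qquad V_k=\min\Big\{|\nabla d^k|^2,\ \frac{1-|d^k|}{h\theta|d^k|}\Big\},\qquad F_k=V_kd^k,$$
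and solve the linear Neumann problem
$$\frac{d^{k+1}-d^k}{h}+w_k\cdot\nabla d^{k+1}=\theta(\Delta d^{k+1}+F_k).\tag{8}$$

By the choice of $V_k$, the map $(1+h\theta V_k)d^k$ has length at most 1 and last component at least $1-\epsilon_0$. So Lemma 3 gives $d^{k+1}\in\mathcal H_K$. By (6), the fluid energy $E_h(t_{k+1})$ is finite. Hence the construction continues up to $T$.

Continuity in time shows that the fluid pieces form one fluid solution on $[0,T]$, with force $g_h=g_k$ on $I_k$. The differential inequality in (6) also holds across the nodes. Indeed, the essential one-sided limits satisfy $E_h(t_k+)\le E_h(t_k)\le E_h(t_k-)$, by (6) and lower semicontinuity.

Set
$$\mathcal E^k=E_h(t_k)+\frac\nu2\|\nabla d^k\|^2,\qquad D_k=\int_{I_k}D(v_h),\qquad a_k=\nu\theta h\|\Delta d^k\|^2.$$
Constants $C$ below may depend on the data, $T$ and $\Omega$, but not on $h$ or $k$.

**Lemma 4.** For all sufficiently small $h$ and all $k\le T/h$,
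$$Y_k:=\mathcal E^k+\frac18a_k+\frac12\sum_{j<k}D_j+\frac38\sum_{j\le k}a_j\le \exp(\theta\kappa t_k)\,\mathcal E_0.$$

*Proof.* Testing the equation for $d^0$ with $-\nu\Delta d^0$ gives $\mathcal E^0+a_0\le\mathcal E_0$. This proves the case $k=0$. Assume the claim for $k$, so that $\mathcal E^k\le \exp(\theta\kappa T)\mathcal E_0$.

The work done on the fluid during the step is
$$W_k=\int_{I_k}(g_k,v_h)=\nu h\int\sigma(d^k):\nabla w_k.$$
Put $s_k=h^{1/4}D_k^{1/2}$. By (7) and Poincaré's inequality,
$$h\|\nabla w_k\|_\infty+\int_{I_k}|(g_k,v_h)|\le Cs_k.\tag{9}$$
Thus (6) gives $D_k\le C+Cs_k$. Hence $D_k\le C$ and $s_k\le Ch^{1/4}$.

Let $\delta=d^{k+1}-d^k$. Testing (8) with $-\nu h\Delta d^{k+1}$ gives
$$\frac\nu2\big(\|\nabla d^{k+1}\|^2-\|\nabla d^k\|^2+\|\nabla\delta\|^2\big)+\nu\theta h(\Delta d^{k+1}+F_k,\Delta d^{k+1})=-\nu h\int\sigma(d^{k+1}):\nabla w_k.$$
Since $\sigma$ is quadratic, the right side differs from $-W_k$ by at most
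$$Cs_k\big(\|\nabla\delta\|+\|\nabla\delta\|^2\big)\le\frac\nu2\|\nabla\delta\|^2+Cs_k^2$$
when $h$ is small. Therefore
$$\frac\nu2\big(\|\nabla d^{k+1}\|^2-\|\nabla d^k\|^2\big)+\nu\theta h(\Delta d^{k+1}+F_k,\Delta d^{k+1})\le-W_k+Ch^{1/2}D_k.\tag{10}$$

As $|F_k|\le|\nabla d^k|^2$, Young's inequality and Lemma 2 give
$$(\Delta d^{k+1}+F_k,\Delta d^{k+1})\ge\tfrac12\|\Delta d^{k+1}\|^2-\tfrac18\big(\|\Delta d^k\|^2+\kappa\|\nabla d^k\|^2\big).$$
Add the fluid inequality $E_h(t_{k+1})+D_k\le E_h(t_k)+W_k$ to (10). The work cancels. When $Ch^{1/2}\le\frac12$, we obtain
$$\mathcal E^{k+1}+\tfrac12D_k+\tfrac12a_{k+1}\le(1+\theta\kappa h)\mathcal E^k+\tfrac18a_k.$$
Hence $Y_{k+1}\le(1+\theta\kappa h)Y_k$. ∎

## 4. The limit: proof of (i)–(iv)

We let $h\to0$ and pass to subsequences without comment. On $I_k$ set
$$(d_h^-,d_h^+,w_h,V_h,F_h)=(d^k,d^{k+1},w_k,V_k,F_k).$$

### 4.1. Compactness

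By Lemmas 2 and 4, $d_h^\pm$ is bounded in $L^\infty H^1\cap L^2H^2\cap L^4W^{1,4}$, and $v_h$ is bounded in $L^2H_0^1$. Hence $V_h$ is bounded in $L^2(Q)$, and $w_h$ in $L^2L^4$.

By (8), the piecewise linear interpolant of the $d^k$ has time derivative bounded in $L^{4/3}L^2$. It is therefore bounded in $C^{1/4}([0,T];L^2)$, and it differs from $d_h^\pm$ by $O(h^{1/4})$ in $L^2$. The Arzelà–Ascoli theorem and the inequality $\|\nabla z\|^2\le\|z\|\|\Delta z\|$ on $\mathcal H$ give
$$d_h^\pm\to d\quad\text{uniformly in time in }L^2,\quad\text{strongly in }L^2H^1,\quad\text{weakly in }L^2\mathcal H.$$
The limit is $K$-valued and satisfies $d\in C_wH^1$, $\partial_td\in L^{4/3}L^2$ and $d(0)=d_0$.

We may assume that $d_h^-$ and $\nabla d_h^-$ converge a.e., that $v_h\rightharpoonup v$ in $L^2H_0^1$, and that $V_h\rightharpoonup V$ in $L^2(Q)$. Moving $J$ and the time average onto a test function shows $w_h\rightharpoonup v$ in $L^2(Q)$. So (8) becomes
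$$Ld=\theta Vd\quad\text{a.e.},\qquad L:=\partial_t+v\cdot\nabla-\theta\Delta.$$

### 4.2. Identification of $V$

At almost every point where $|d|<1$, the second entry in the minimum defining $V_h$ tends to infinity. Hence $V=|\nabla d|^2$ there.

On the remaining set, use $q=1-|d|^2$, which satisfies
$$Lq=2\theta\big(|\nabla d|^2-V|d|^2\big).\tag{11}$$
The derivatives of a Sobolev function vanish a.e. on each of its level sets. Applying this to $q$ and then to $\nabla q$ gives $Lq=0$ a.e. on $\{q=0\}$. So $V=|\nabla d|^2$ there too. This proves (2).

### 4.3. The fluid and the bounds

The fields $(\nabla d_h^-)^\top\Delta d_h^-$ are bounded in $L^{4/3}(Q)$. By §4.1 they converge weakly to $(\nabla d)^\top\Delta d$. For $1\le r<N/(N-1)$, their $L^r(\Omega)$ norms are at most $C\|d_h^-\|_{H^2}^2$, by Sobolev's inequality. Thus $g_h$ satisfies the hypotheses of Theorem B, with limit (3).

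By (6) and (9),
$$E_h(t)+\tfrac\nu2\|\nabla d^k\|^2\le\mathcal E^k+Ch^{1/4}\qquad(t_k\le t\le t_{k+1}).$$
So Theorem B applies. It gives (ii) and the assertions about $\rho,v$ in (i). Statement (iii) follows from (5) with $a=1+\lambda_1$.

Lemma 4 and lower semicontinuity give
$$\mathcal E(t)\le \exp(\theta\kappa t)\mathcal E_0,\qquad \int_0^T\Big(\tfrac12D(v)+\tfrac38\nu\theta\|\Delta d\|^2\Big)\le \exp(\theta\kappa T)\mathcal E_0.\tag{12}$$
Testing (2) with $d-e$ and using $|d|,|d-e|\le1$ gives
$$\frac d{dt}\|d-e\|^2\le\|d-e\|\,\|\operatorname{div}v\|.$$
With Lemma 2, these estimates prove (iv). The domain enters only through $\kappa$ and $\|d_0-e\|\le|\Omega|^{1/2}$.

### 4.4. Continuity in $H^1$

Since $d\in C_wH^1$, it suffices to show that $\|\nabla d(t)\|$ is continuous. For $s>0$ let $z=(1-s\Delta)^{-1}d\in\mathcal H_K$. For a.e. $t$,
$$\|\nabla z\|\le\|\nabla d\|,\qquad \|\Delta z\|\le\|\Delta d\|,\qquad s|\Delta z|=|z-d|\le1.$$
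The operator $\Delta(1-s\Delta)^{-1}$ is bounded and self-adjoint on $L^2$, so
$$\frac12\frac d{dt}(\nabla d,\nabla z)=-(\partial_td,\Delta z)=-\theta(\Delta d+|\nabla d|^2d,\Delta z)+(v\cdot\nabla d,\Delta z).$$
Substituting $d=z-s\Delta z$ in the last term gives
$$(v\cdot\nabla d,\Delta z)=-\int\sigma(z):\nabla v+\frac s2\int|\Delta z|^2\operatorname{div}v.$$
By Lemma 2 and the three bounds above,
$$\Big|\frac d{dt}(\nabla d,\nabla z)\Big|\le C\big(\|d\|_{H^2}^2+\|\nabla v\|^2\big)\in L^1(0,T),$$
uniformly in $s$. As $s\to0$, $(\nabla d,\nabla z)\to\|\nabla d\|^2$ for every $t$. So $\|\nabla d\|^2$ is absolutely continuous. This completes (i)–(iv).

## 5. Unit directors: proof of (v)

Assume $|d_0|=1$. By (11), $q=1-|d|^2$ satisfies
$$Lq=2\theta|\nabla d|^2q,\qquad q(0)=0.\tag{13}$$

### 5.1. Unit length for $N=2$

Put $f=2\theta|\nabla d|^2+\frac12\operatorname{div}v\in L^2(Q)$. Testing (13) with $q$ and using Ladyzhenskaya's inequality gives
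$$\frac12\frac d{dt}\|q\|^2+\theta\|\nabla q\|^2=\int fq^2\le\theta\|\nabla q\|^2+C(1+\|f\|^2)\|q\|^2.$$
By Gronwall's lemma, $q=0$.

### 5.2. The energy inequalities when $|d|=1$

Let $0\le\psi\in C_c^\infty(0,T)$. Multiply (10) by $\psi(t_k)$, sum by parts, and add the first inequality of (6) tested with $\psi$. Replacing $\psi(t_k)$ by $\psi(t)$ in the work and dissipation terms costs $O(h^{1/4})$, by (9) and Lemma 4. Theorem B and §4.1 then give
$$-\int\psi'\mathcal E+\int\psi D(v)+\nu\theta\liminf_{h\to0}\int\psi\,(\Delta d_h^++F_h,\Delta d_h^+)\le0.\tag{14}$$

Put $F=|\nabla d|^2d$ and $z^\pm=d_h^\pm-d$. Since $\Delta z^+$ and $F_h-F$ tend weakly to zero in $L^2(Q)$, the last integral in (14) equals
$$\int\psi\,(\Delta d+F,\Delta d)+\int\psi\,(\Delta z^++F_h-F,\Delta z^+)+o(1).\tag{15}$$
We show that the second term has nonnegative lower limit.

By §4.2, the nonnegative function $|\nabla d_h^-|^2-V_h$ has integral tending to zero. Hence $F_h\to F$ in $L^1(Q)$. Also
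$$|F_h-F|\le2|\nabla z^-|^2+3|\nabla d|^2.$$
By dominated convergence, $(|F_h-F|-2|\nabla z^-|^2)_+\to0$ in $L^2(Q)$. Lemma 2 now gives
$$\int\psi\|F_h-F\|^2\le4\int\psi\|\nabla z^-\|_4^4+o(1)\le\int\psi\|\Delta z^-\|^2+o(1)=\int\psi\|\Delta z^+\|^2+o(1).$$
For the last equality, expand the squares and use $d_h^+(t)=d_h^-(t+h)$. Young's inequality proves the claim about (15).

When $|d|=1$ we have $(\Delta d+F)\cdot d=0$, so $(\Delta d+F,\Delta d)=\|\Delta d+F\|^2$. Thus (14) gives $\mathcal E'+\mathcal F\le0$. The integral form follows because $\limsup_{t\to0}\mathcal E(t)\le\mathcal E_0$, by (12).

This proves every assertion of [1, Theorem 1.1].

### 5.3. Complement: unit length for $N=3$

Only the choice of parameters changes. Section 3 uses only $h^{1/10}\le\ell\le1$, and §§4 and 5.2 use in addition that $\ell\to0$.

First keep $\ell$ fixed and let $h\to0$. The arguments of §§4.1–4.2 show that every subsequential limit $d$ satisfies (2) and (13), with $v$ replaced by $Jv\in L^2W_0^{1,\infty}$.

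Let $\phi=4d_N-3$. Then $\frac12\le\phi\le d_N$, so $L\phi\ge4\theta|\nabla d|^2\phi$. The function $u=q^2/\phi$ therefore satisfies
$$Lu=\frac{2q}{\phi}Lq-\frac{q^2}{\phi^2}L\phi-2\theta\phi\,\Big|\nabla\frac q\phi\Big|^2\le0.$$
Integrating gives $\frac d{dt}\int u\le\|\operatorname{div}Jv\|_\infty\int u$, so $u=0$.

Thus, for each fixed $\ell$, $|d_h^+|\to1$ in $L^2(Q)$. For $\ell=1/j$, choose $h\le j^{-10}$ with $\big\|1-|d_h^+|\big\|_{L^2(Q)}\le1/j$. Applying §4 to this sequence gives a solution with $|d|=1$, and §5.2 applies to it. Theorem 1 is proved. ∎

## Appendix. The classical proof of Theorem B

The argument is that of [9–11] and does not involve the director. It uses three standard facts.

**(a) Bogovskii's operator** [12, Ch. 3]. There is a linear operator $\mathcal B$, bounded from $L^r$ to $W_0^{1,r}$ for $1<r<\infty$, with $\operatorname{div}\mathcal Bf=f-\langle f\rangle$. Here $\langle f\rangle$ is the mean of $f$. For fields $u$ with zero normal trace, $\|\mathcal B\operatorname{div}u\|_r\le C\|u\|_r$.

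**(b) The div–curl commutator** [10], [11, Ch. 6]. Let $R_{ij}=\partial_i\partial_j\Delta^{-1}$ on $\mathbb R^N$. Suppose $f_n\rightharpoonup f$ in $L^p$ and $u_n\rightharpoonup u$ in $L^q$, with $p,q<\infty$ and $1/p+1/q=1/r<1$. Then $f_nR_{ij}u_n-u_nR_{ij}f_n\rightharpoonup fR_{ij}u-uR_{ij}f$ in $L^r$.

**(c) Feireisl's lemma** [11, Ch. 6]. Let $(\rho_n,v_n)$ be renormalized solutions of the continuity equation converging weakly-* to $(\rho,v)$ in $L^\infty L^\gamma\times L^2H^1_0$. If $\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^p(Q)}<\infty$ for some $p>2$, then $(\rho,v)$ is a renormalized solution.

**Step 1: weak limits.** The equations give equicontinuity in time in the sense of distributions. Along a subsequence, $v_n\rightharpoonup v$ in $L^2H_0^1$, and $\rho_n$, $m_n$, $T_k(\rho_n)$ converge in $C_wL^\gamma$, $C_wL^{2\gamma/(\gamma+1)}$ and every $C_wL^p$ with $p<\infty$, respectively.

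Since $2\gamma/(\gamma+1)>2N/(N+2)$, all three converge strongly in $L^2H^{-1}$. Their products with $v_n$ therefore converge to the products of the limits. In particular $m=\rho v$, and $m_n\otimes v_n\rightharpoonup m\otimes v$ in $L^s(Q)$ for some $s>1$.

**Step 2: the pressure.** Drop the index $n$ and fix $0<\eta<2\gamma/N-1$. Choose $q<\infty$ with
$$H_0^1\subset L^q,\qquad \frac{1+\eta}\gamma+\frac2q<1.$$
Let $b=T_k(\rho)^\eta$. By (4) and (5), $\partial_tb+\operatorname{div}(bv)=f$ with $|f|\le Cb|\operatorname{div}v|$.

Put $X=\iint\rho^\gamma b<\infty$ and $c=(\gamma+\eta)/\eta>2$, so that $\iint b^c\le X$. Test the momentum equation with $\Phi=\mathcal Bb$. This is justified by mollifying in time: the mollified pressure has gradient in some $W^{-1,s}$ with $s>1$, so it lies in $L^s$. We obtain
$$\begin{aligned}AX={}&A\iint\rho^\gamma\langle b\rangle+\Big[\int m\cdot\Phi\Big]_0^T-\iint g\cdot\Phi+\iint\big(m\cdot\mathcal B\operatorname{div}(bv)-m\otimes v:\nabla\Phi\big)\\&+\iint\big(\mu\nabla v:\nabla\Phi+(\mu+\lambda)\operatorname{div}v\operatorname{div}\Phi\big)-\iint m\cdot\mathcal Bf.\end{aligned}$$

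The function $b$ is bounded in $L^\infty L^{\gamma/\eta}$, and $\eta/\gamma-1/N<1/N-1/\gamma$. Hence $\Phi$ is bounded in $L^\infty L^s$ for some $s>\max\{N,2\gamma/(\gamma-1)\}$. This bounds the first three terms. The fourth is at most $C\int\|\rho\|_\gamma\|b\|_{\gamma/\eta}\|v\|_q^2\le C$. The fifth is at most $CX^{1/c}$.

For the last term, interpolation gives $\|m\|_a\le C\|v\|_q^{1-2/c}$, where
$$\frac1a=\frac2c\cdot\frac{\gamma+1}{2\gamma}+\Big(1-\frac2c\Big)\Big(\frac1\gamma+\frac1q\Big).$$
These exponents satisfy
$$\frac1a+\frac1c+\frac1q=\frac1c+\Big(1-\frac1c\Big)\Big(\frac{1+\eta}\gamma+\frac2q\Big)<1.$$
Since $1/2-1/N\le1/q$, fact (a) and Sobolev's inequality give $\|\mathcal Bf\|_{a'}\le C\|b\|_c\|\nabla v\|$. So the last term is at most $C\int\|b\|_c\|\nabla v\|^{2-2/c}\le CX^{1/c}$.

Thus $X\le C$. Letting $k\to\infty$ bounds $\rho_n$ in $L^{\gamma+\eta}(Q)$. Denote weak limits by bars, and put $p_n=A\rho_n^\gamma$. The limit satisfies (1) with pressure $\bar p$.

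**Step 3: the effective flux.** Let $b_n=T_k(\rho_n)$, extended by zero. Then $\partial_tb_n+\operatorname{div}(b_nv_n)=f_n$, and we may assume that $f_n$ converges weakly in $L^2$. By Step 1, $\Phi_n=\nabla\Delta^{-1}b_n$ converges uniformly on $Q$.

Testing the momentum equation with $\varphi\Phi_n$, where $\varphi\in C_c^\infty(Q)$, gives
$$\iint\varphi\big(p_n-(2\mu+\lambda)\operatorname{div}v_n\big)b_n=\iint v_n^j\big(b_nR_{ij}(\varphi m_n^i)-\varphi m_n^iR_{ij}b_n\big)+\iint f_n\Delta^{-1}\operatorname{div}(\varphi m_n)+r_n.$$
Here $r_n$ is a sum of integrals of $\Phi_n$ against $m_n$, $m_n\otimes v_n$, $p_n$, $\nabla v_n$ and $g_n$, with fixed smooth coefficients. The limit equations give the same identity for the weak limits.

Each term on the right converges to its counterpart:

- the commutator converges strongly in $L^2H^{-1}$, by (b) at each time and compact embedding;
- $\Delta^{-1}\operatorname{div}(\varphi m_n)$ converges strongly in $L^2(Q)$;
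- $r_n$ converges because $\Phi_n$ converges uniformly.

Hence
$$\Gamma_k:=\iint\big(\overline{pT_k}-\bar p\,\overline{T_k}\big)=(2\mu+\lambda)\iint\big(\overline{T_k\operatorname{div}v}-\overline{T_k}\operatorname{div}v\big).\tag{16}$$

**Step 4: strong convergence.** Put $O_k=\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(Q)}$. We have $\bar p\ge A\rho^\gamma$, $\overline{T_k}\le T_k(\rho)$, and
$$|T_k(x)-T_k(y)|^{\gamma+1}\le(x^\gamma-y^\gamma)(T_k(x)-T_k(y)).$$
Together with (16), these give
$$AO_k^{\gamma+1}\le\Gamma_k\le CO_k.$$
So $O_k\le C$, and the limit is renormalized by (c). Moreover $T_k(\rho)-\overline{T_k}$ is bounded in $L^{\gamma+1}(Q)$ and is $O(k^{1-\gamma})$ in $L^1(Q)$. It therefore tends to zero in $L^2(Q)$.

The function $\Lambda_k(s)=s\int_1^sT_k(y)y^{-2}\,dy$ is convex and eventually affine. By (4), (5) and conservation of mass,
$$\int\Lambda_k(\rho(T))-\int\Lambda_k(\rho_0)=-\iint T_k(\rho)\operatorname{div}v,$$
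and likewise for $(\rho_n,v_n)$. Convexity gives $\iint\overline{T_k\operatorname{div}v}\le\iint T_k(\rho)\operatorname{div}v$. By (16),
$$AO_k^{\gamma+1}\le(2\mu+\lambda)\iint\big(T_k(\rho)-\overline{T_k}\big)\operatorname{div}v\longrightarrow0.$$
Thus $\rho_n\to\rho$ in $L^1(Q)$, and by Step 2 also in $L^\gamma(Q)$. This identifies $\bar p=A\rho^\gamma$. With Step 1, it also gives $E_n\to E$ in $\mathcal D'(0,T)$. ∎

## References

1. F. Jiang, S. Jiang, D. Wang, *On multi-dimensional compressible flows of nematic liquid crystals with large initial energy in a bounded domain*, J. Funct. Anal. 265 (2013).
2. F. Jiang, S. Jiang, D. Wang, *Global weak solutions to the equations of compressible flow of nematic liquid crystals in two dimensions*, Arch. Ration. Mech. Anal. 214 (2014); arXiv:1210.3565.
3. J. Lin, B. Lai, C. Wang, *Global finite energy weak solutions to the compressible nematic liquid crystal flow in dimension three*, SIAM J. Math. Anal. 47 (2015); arXiv:1408.4149.
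4. F. Lin, C. Wang, *Global existence of weak solutions of the nematic liquid crystal flow in dimension three*, Comm. Pure Appl. Math. 69 (2016); arXiv:1408.4146.
5. F. Brandt, V. Nguyen, *Existence of global weak solutions for a simplified Ericksen–Leslie fluid interacting with a rigid body*, arXiv:2611.20677.
6. F. Alouges, *A new algorithm for computing liquid crystal stable configurations: the harmonic mapping case*, SIAM J. Numer. Anal. 34 (1997).
7. M. E. V. Reiter, *Projection methods in the context of nematic crystal flow*, arXiv:2502.08571.
8. L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982).
9. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
10. E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001), 358–392.
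11. E. Feireisl, *Dynamics of Viscous Compressible Fluids*, Oxford University Press, 2004.
12. A. Novotný, I. Straškraba, *Introduction to the Mathematical Theory of Compressible Flow*, Oxford University Press, 2004.
13. R. M. Höfer, K. Kowalczyk, S. Schwarzacher, *Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains*, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2007.09031.
14. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
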